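\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}

\title{On vanishing orders and small cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Cheltsov--Rubinstein that an
asymptotically log del Pezzo surface $(S,C)$ with $(K_S+C)^2\ne0$ carries no
K\"ahler--Einstein edge metric of small angle, including their explicit range of
excluded angles. The proof uses H\"ormander's estimate and the mean value
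inequality in place of K-stability. It works in every dimension $n$ and excludes
all angles below $2\pi/n^2$, which is optimal for surfaces.
\end{abstract}

\maketitle

\section{Motivation and results}

The usual way to rule out a K\"ahler--Einstein metric is to construct a test
configuration, compute its Futaki invariant, and invoke the theorem that such a
metric forces K-semistability. We show that for small cone angles all three steps
can be replaced by differentiating one explicit integral over the manifold.

\subsection{Small angles}

Throughout, $X$ is a smooth complex projective variety of dimension $n$,
$D\subset X$ is a smooth irreducible divisor, $\beta\in(0,1]$ is a real number,
and
\[
L_\beta:=-K_X-(1-\beta)D .
\]
Following \cite{CR15}, the pair $(X,D)$ is called \emph{asymptotically log Fano}
if $L_\beta$ is ample for all small $\beta>0$. If $n=2$, it is called
\emph{asymptotically log del Pezzo} and is written $(S,C)$. Cheltsov and
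Rubinstein conjectured in \cite{CR15} that if $(K_X+D)^n\neq0$, then such a pair
has no K\"ahler--Einstein edge (KEE) metric of small angle $2\pi\beta$ along $D$.
They proved this for surfaces, in a quantitative form
\cite[Theorem~1.6]{CR18}. The following statement contains their theorem.

\begin{theorem}\label{MainThm}
Let $(X,D)$ be asymptotically log Fano with $(K_X+D)^n\ne0$.
\begin{itemize}
\item[(i)] There is no KEE metric of angle $2\pi\beta$ along $D$ for any
$\beta<1/n^2$.
\item[(ii)] Let $(X,D)=(S,C)$, where $\pi\colon S\to\bar S$ is the blow-up of a
smooth surface at $r\ge0$ distinct points of a smooth curve $\bar C$ with
$-K_{\bar S}-\bar C$ ample, and $C$ is the proper transform of $\bar C$. Suppose
that $L_\beta$ is ample, that $\gamma\ge\beta$, and that
$-K_{\bar S}-(1+\gamma-\beta)\bar C$ is nef. If
\begin{equation}\label{FEq}
\mathrm F:=(6\beta\gamma-3\gamma^2)\,L_\beta.C
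+(2\gamma^3-3\beta\gamma^2)\,C^2+2r(\gamma-\beta)^3
\end{equation}
is negative, then there is no KEE metric of angle $2\pi\beta$ along $C$.
\end{itemize}
\end{theorem}

The number $\mathrm F$ is the Futaki invariant to which the second assertion of
\cite[Theorem~1.6]{CR18} refers. It is computed in \cite[\S5]{CR18} from the
blow-up description in (ii), for $\gamma>\beta$ with
$-K_{\bar S}-(1+\gamma)\bar C$ ample. All these $\gamma$ are allowed in (ii).

\subsection{Earlier proofs}

The proof in \cite{CR18} combines the classification of the pairs $(S,C)$, flops
of the deformation to the normal cone, and Berman's theorem that a KEE metric
implies log K-semistability \cite{Berman16}. The case where $D$ is proportional
to $-K_X$ had been treated by Li--Sun \cite[Theorem~1.4]{LS}. Fujita
\cite{Fujita16} then settled the conjecture in all dimensions, for rational
$\beta$, by means of the following inequality.

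\begin{theorem}\label{VolThm}
If $L_\beta$ is ample and $X$ has a KEE metric of angle $2\pi\beta$ along $D$,
then
\[
\int_0^\infty\vol(L_\beta-xD)\,dx\le\beta L_\beta^n .
\]
\end{theorem}

Fujita builds a test configuration using finite generation results from the
minimal model program, computes its Futaki invariant, and applies Berman's
theorem. Today one would quote Berman's theorem together with the valuative
criterion of Fujita and Li \cite{Fujita19,Li}. Non-existence for small $\beta$
can also be read off from a volume bound $L_\beta^n\le c_n\beta$. Such a bound
rests either on Berman's theorem again \cite{LL} or on comparison geometry for
conical metrics \cite{Datar}, and it does not give (ii).

\subsection{A direct approach}

The difficulty of Theorem~\ref{MainThm} thus lies in Theorem~\ref{VolThm}, and
our contribution is a short proof of the latter from the Einstein equation. Take
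orthonormal sections $s_j$ of $-mK_X$ whose norms vanish to order $a_j$ along
$D$, and consider
\[
\int_{X\setminus D}\Big(1+\sum_j e^{a_jt}|s_j|^2\Big)^{-1/m}\omega^n .
\]
The logarithm of this integral is concave in $t$, and its slope at infinity is at
least $-\beta$. Hence so is its slope at $t=0$, and for large $m$ this is
Theorem~\ref{VolThm}. No test configurations, weak geodesics, energy functionals,
finite generation or classification results are needed.

The ingredients have well-known sources. The concavity is a special case of
Berndtsson's theorem \cite{Berndtsson}; we prove it by the variance argument of
Brascamp--Lieb and Cordero-Erausquelin \cite{BL,CE}. Comparing the slopes at $0$
and $\infty$ is the strategy of Berman \cite{Berman16}, who applies it to the
Ding functional along a weak geodesic. (We recall a similar comparison, with
vanishing orders at a point, from OpenAI's 2026 work on Ehrhart's volume
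conjecture.) The closest precursor of our integral is in Rubinstein--Tian--Zhang
\cite[\S3.2]{RTZ}, where it appears without the summand $1$ and is bounded below
for large $t$ just as here. The mean value argument in Lemma~\ref{SupLemma} is
the standard local bound for Bergman kernels; see \cite{Berman04}.

Two devices keep the proof short. The summand $1$ provides strict positivity of
the curvature, and removes the need for base point freeness or a lower bound on
the Bergman kernel. Discarding the sections with $a_j<\varepsilon m$ reduces all
the analysis at the edge to the Schwarz lemma.

\subsection{Organization}

Section~\ref{PrelimSec} fixes notation and states the classical facts we use.
Theorem~\ref{VolThm} is proved in \S\ref{CoreSec}, and Theorem~\ref{MainThm} is
deduced from it in \S\ref{ProofSec}. The examples in \S\ref{ExampSec} show that
(i) is sharp for surfaces.

\section{Preliminaries}\label{PrelimSec}

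\subsection{KEE metrics}

Put $U:=X\setminus D$. A KEE metric of angle $2\pi\beta$ is a smooth K\"ahler
metric $\omega$ on $U$ with the following properties \cite{JMR}. It has a bounded
potential with respect to a K\"ahler form on $X$. In coordinates with
$D=\{z_1=0\}$ it is uniformly equivalent to
$|z_1|^{2\beta-2}|dz_1|^2+\sum_{j\ge2}|dz_j|^2$. Finally,
$\Ric\omega=\kappa\omega+2\pi(1-\beta)[D]$ for a constant $\kappa$. In
particular,
\begin{equation}\label{ClassEq}
\kappa[\omega]=2\pi c_1(L_\beta).
\end{equation}

If $L_\beta$ is ample, then $\kappa>0$, and we rescale so that $\kappa=1$. Since
the potential is bounded, the measure $d\mu:=(\omega/2\pi)^n$ has the
cohomological total mass \cite{BT}:
\begin{equation}\label{MassEq}
\mu(U)=L_\beta^n .
\end{equation}
In any holomorphic chart write
$\omega=\sqrt{-1}\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ and
$\phi:=-\log\det(g_{j\bar k})$. Let $d\lambda$ be Lebesgue measure, and write a
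section of $-mK_X$ as $s=f\,(\partial_1\wedge\dots\wedge\partial_n)^{\otimes m}$.
Then on $U$,
\begin{equation}\label{LocalEq}
\omega=\ddb\phi,\qquad d\mu=\frac{n!}{\pi^n}\,e^{-\phi}d\lambda,\qquad
|s|^2=|f|^2e^{-m\phi}.
\end{equation}
The first identity is the Einstein equation, and the last defines the pointwise
norm of $s$. We cover $D$ by finitely many unit polydiscs, called \emph{edge
charts}, whose coordinates extend to a neighborhood of the closure and satisfy
$D=\{z_1=0\}$. There is $M\ge1$ such that, on their closures and off $D$,
\begin{equation}\label{EdgeEq}
M^{-1}\le|z_1|^{2-2\beta}e^{-\phi}\le M .
\end{equation}

\subsection{H\"ormander's estimate}

The following is the $L^2$ estimate for $\bar\partial$ on $(n,1)$-forms with
values in the anticanonical bundle \cite{Hormander},
\cite[Th\'eor\`eme~4.1]{Demailly}.

\begin{theorem}\label{HormThm}
Let $Y$ be a Stein manifold with a smooth positive volume form $d\nu$, locally
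$e^{-\psi}d\lambda$, such that $\theta:=\ddb\psi>0$. If $w\in C^\infty(Y)$ and
$\int_Y|\bar\partial w|_\theta^2\,d\nu<\infty$, then there is a holomorphic
function $h$ on $Y$ with
\[
\int_Y|w-h|^2\,d\nu\le\int_Y|\bar\partial w|_\theta^2\,d\nu .
\]
Here $|\cdot|_\theta^2$ is computed with the inverse of the matrix
$(\psi_{j\bar k})$.
\end{theorem}

\subsection{Volumes}

For an $\RR$-divisor $B$ set
$\vol(B):=\liminf_{m\to\infty}n!\,m^{-n}h^0(X,\lfloor mB\rfloor)$. This is the
usual volume, and we need only the standard bound
\begin{equation}\label{NefEq}
\vol(A+G)\ge A^n\qquad\text{for $A$ nef and $G$ effective.}
\end{equation}
For $A$ ample, this follows from Kodaira vanishing and Riemann--Roch applied to
$\lfloor mA\rfloor$. For $A$ nef with $A^n>0$, write $A=A'+G'$ with $A'$ ample
and $G'$ effective \cite[\S2.2]{Laz}, apply the ample case to
$(1-\delta)A+\delta A'$, and let $\delta\to0$.

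\section{Vanishing orders along the edge}\label{CoreSec}

In this section $L_\beta$ is ample and $\omega$ is a KEE metric with $\kappa=1$.
For $s\in H^0(X,-mK_X)$ put
\[
a(s):=\ord_D(s)-m(1-\beta).
\]
Suppose that $s\neq0$ and $a(s)\ge0$. In an edge chart $f=z_1^{\ord_D(s)}h$ with
$h$ holomorphic, and
\[
|s|^2=|z_1|^{2a(s)}\,|h|^2\,\big(|z_1|^{2-2\beta}e^{-\phi}\big)^m .
\]
By \eqref{EdgeEq}, $|s|$ is bounded on $U$, and $|h|^2\le M^m\sup_U|s|^2$ where
$|z_1|=1$. The maximum principle in $z_1$ then gives the Schwarz lemma
\begin{equation}\label{SchwarzEq}
|s|^2\le M^{2m}\,|z_1|^{2a(s)}\sup_U|s|^2\qquad\text{in each edge chart.}
\end{equation}

\begin{lemma}\label{SupLemma}
Fix $\varepsilon>0$. As $m\to\infty$, uniformly over $s\in H^0(X,-mK_X)$ with
$a(s)\ge\varepsilon m$,
\[
\sup_U|s|^2\le(1+o(1))\,\frac{m^n}{n!}\int_U|s|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{SchwarzEq}, $|s|\le\frac12\sup_U|s|$ on the part of each edge chart
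where $M|z_1|^\varepsilon<\frac12$. So the supremum is attained at a point $p$ of
a compact set $K\subset U$ that depends neither on $m$ nor on $s$.

Cover $K$ by finitely many charts in $U$, and make an affine change of
coordinates so that $p=0$ and $g_{j\bar k}(0)=\delta_{jk}$. By \eqref{LocalEq}
and Taylor's formula,
\[
\phi=2\operatorname{Re}Q+|z|^2+O(|z|^3),
\]
uniformly in $p\in K$, where $Q$ is a holomorphic polynomial with $Q(0)=0$. On
the ball $B=\{|z|<m^{-2/5}\}$ we have $m|z|^3\le m^{-1/5}$. Hence
\begin{align*}
\int_U|s|^2\,d\mu
&\ge(1-o(1))\,\frac{n!}{\pi^n}\int_B\big|fe^{-(m+1)Q}\big|^2e^{-(m+1)|z|^2}d\lambda\\
&\ge(1-o(1))\,\frac{n!}{\pi^n}\,|f(0)|^2\int_Be^{-(m+1)|z|^2}d\lambda
=(1-o(1))\,\frac{n!}{m^n}\,|s(p)|^2 .
\end{align*}
The second step is the mean value inequality on spheres. The last holds because
$\sqrt m$ times the radius of $B$ tends to infinity.
\end{proof}

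\begin{proposition}\label{SlopeProp}
Let $s_1,\dots,s_N\in H^0(X,-mK_X)$ satisfy $a_j:=a(s_j)\ge0$ and
$\int_U|s_j|^2d\mu=1$. Put $\rho:=\sum_j|s_j|^2$. Then
\[
\frac1m\sum_ja_j\le\beta L_\beta^n\,\big(1+\sup_U\rho\big)^{1+1/m}.
\]
\end{proposition}

\begin{proof}
For $t\in\RR$ define
\[
u_t:=\frac1m\log\Big(1+\sum_je^{a_jt}|s_j|^2\Big),\qquad
I(t):=\int_Ue^{-u_t}d\mu,\qquad d\nu_t:=\frac{e^{-u_t}d\mu}{I(t)} .
\]
The function $u_t$ and its $t$-derivatives $\dot u_t,\ddot u_t$ are smooth and
bounded on $U$, locally uniformly in $t$. Differentiating under the integral
sign gives
\begin{equation}\label{VarEq}
(\log I)''(t)=\min_{c\in\CC}\int_U|\dot u_t-c|^2\,d\nu_t-\int_U\ddot u_t\,d\nu_t .
\end{equation}

We first show that $\log I$ is concave. Write $t=\tau+\bar\tau$ with
$\tau\in\CC$. In a chart of $U$,
\[
\Phi(\tau,z):=\phi+u_t=\frac1m\log\Big(e^{m\phi}+\sum_j|e^{a_j\tau}f_j|^2\Big).
\]
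For any smooth real functions $\psi_j$, the Cauchy--Schwarz inequality gives
\[
\ddb\log\sum_j e^{\psi_j}\ge\frac{\sum_j e^{\psi_j}\ddb\psi_j}{\sum_j e^{\psi_j}} .
\]
Therefore $\ddb\Phi\ge e^{-mu_t}\omega$ in the variables $(\tau,z)$. This holds
off the zeros of the $f_j$, and so everywhere by continuity. Thus
$\theta_t:=\omega+\ddb u_t$ is a K\"ahler form on $U$. Moreover, the Schur
complement of the $z$-block in the complex Hessian of $\Phi$ is nonnegative,
that is,
\[
|\bar\partial\dot u_t|^2_{\theta_t}\le\ddot u_t .
\]
Let $Y\subset U$ be the complement in $X$ of an ample divisor containing $D$. It
is Stein and has full measure. Since $d\nu_t$ is locally a constant multiple of
$e^{-\phi-u_t}d\lambda$, Theorem~\ref{HormThm} gives a holomorphic function $h$
on $Y$ with
\[
\int_Y|\dot u_t-h|^2\,d\nu_t\le\int_Y\ddot u_t\,d\nu_t .
\]
By \eqref{EdgeEq} and $\beta\le1$, the measure $\nu_t$ dominates a smooth
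positive volume form on $X$. So $h$ is square integrable on $X$, extends
holomorphically across $X\setminus Y$, and is constant. Now \eqref{VarEq} shows
that $(\log I)''\le0$.

Next, let $t\ge0$. On the part of an edge chart where $|z_1|^2\le e^{-t}$, the
function $u_t$ is bounded independently of $t$, by \eqref{SchwarzEq}. So by
\eqref{EdgeEq} there are $c,c'>0$, independent of $t$, with
\[
I(t)\ge c\int_{|z_1|^2\le e^{-t}}|z_1|^{2\beta-2}\,d\lambda(z_1)=c'e^{-\beta t}.
\]
The concave function $\log I$ lies below its tangent line at $0$, so this forces
$I'(0)/I(0)\ge-\beta$. Also $I(0)\le L_\beta^n$, by \eqref{MassEq} and
$u_0\ge0$. Hence
\[
\beta L_\beta^n\ge-I'(0)
=\frac1m\int_U\frac{\sum_ja_j|s_j|^2}{(1+\rho)^{1+1/m}}\,d\mu
\ge\frac{\sum_ja_j}{m\,(1+\sup_U\rho)^{1+1/m}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{VolThm}]
Fix $\varepsilon>0$. For $x\ge\varepsilon$, the spaces
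\[
H_{m,x}:=\{s\in H^0(X,-mK_X):a(s)\ge mx\}
\cong H^0\big(X,\lfloor m(L_\beta-xD)\rfloor\big)
\]
form a finite decreasing chain. By Gram--Schmidt, $H_{m,\varepsilon}$ has an
$L^2(\mu)$-orthonormal basis $\{s_j\}$ that contains a basis of each of them.
Then
\[
\int_\varepsilon^\infty\dim H_{m,x}\,dx
=\int_\varepsilon^\infty\#\{j:a_j\ge mx\}\,dx\le\frac1m\sum_ja_j .
\]
At each $p\in U$ we have $\rho(p)=|s(p)|^2$ for some $s=\sum c_js_j$ with
$\sum|c_j|^2\le1$. So $\sup_U\rho\le(1+o(1))\,m^n/n!$ by Lemma~\ref{SupLemma}.
Since $m^{n/m}\to1$, Proposition~\ref{SlopeProp} gives
\[
\int_\varepsilon^\infty\frac{n!}{m^n}\dim H_{m,x}\,dx\le(1+o(1))\,\beta L_\beta^n .
\]
By Fatou's lemma,
$\int_\varepsilon^\infty\vol(L_\beta-xD)\,dx\le\beta L_\beta^n$. Now let
$\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{ProofSec}

The divisor $P:=-K_X-D$ is a limit of ample divisors, so it is nef, and $P^n>0$
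by hypothesis. Suppose that a KEE metric of angle $2\pi\beta$ exists. Since
$L_\beta=P+\beta D$ has positive degree, \eqref{ClassEq} shows that $\kappa>0$
and that $L_\beta$ is ample. So Theorem~\ref{VolThm} applies. We must show that
$\beta\ge1/n^2$, and that $\mathrm F\ge0$ in the situation of (ii).

\begin{proof}[Proof of (i)]
We combine a classical non-vanishing argument with a volume estimate of the kind
used in \cite{FO}. As $P$ is nef and big, Kawamata--Viehweg vanishing
\cite[Theorem~4.3.1]{Laz} gives $h^0(K_X+kP)=\chi(K_X+kP)$ for $k\ge1$. The
right side is a polynomial of degree $n$ in $k$, so it is nonzero for some
$k\in\{1,\dots,n+1\}$. Since $K_X+kP=(k-1)P-D$, the linear system $|jP-D|$ is
nonempty for some $j\in\{0,\dots,n\}$, and clearly $j\ne0$.

Put $T:=\beta+1/j$. Then $L_\beta-TD=P-D/j$ is numerically equivalent to an
effective $\mathbb Q$-divisor $G$, and for $0\le x\le T$,
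\[
L_\beta-xD\equiv(1-x/T)L_\beta+(x/T)G .
\]
By Theorem~\ref{VolThm} and \eqref{NefEq},
\[
\beta\ge\int_0^T(1-x/T)^n\,dx=\frac{\beta+1/j}{n+1}.
\]
Thus $\beta\ge1/(nj)\ge1/n^2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $E$ be the sum of the $r$ exceptional curves, so that $\pi^\star\bar C=C+E$
and $P=\pi^\star(-K_{\bar S}-\bar C)$. Write $y_+=\max\{y,0\}$, and for
$0\le x\le\gamma$ put
\[
A_x:=L_\beta-xC-(x-\beta)_+E .
\]
For $x\le\beta$ this divisor lies on the segment from $L_\beta$ to $P$. For
$x\ge\beta$ it equals $\pi^\star(-K_{\bar S}-(1+x-\beta)\bar C)$. In both cases
it is nef, so $\vol(L_\beta-xC)\ge A_x^2\ge0$ by \eqref{NefEq}. From
$(L_\beta-xC).E=r(\beta-x)$ and $E^2=-r$ we get
\[
A_x^2=L_\beta^2-2x\,L_\beta.C+x^2C^2+r(x-\beta)_+^2 .
\]
Integrating and comparing with \eqref{FEq} gives
\[
\frac{\mathrm F}{3}=\Big(\beta L_\beta^2-\int_0^\gamma A_x^2\,dx\Big)
+(\gamma-\beta)A_\gamma^2 .
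\]
The first term is nonnegative by Theorem~\ref{VolThm}, and the second because
$A_\gamma$ is nef. Hence $\mathrm F\ge0$.
\end{proof}

\section{Examples}\label{ExampSec}

\subsection{$\PP^2$ and a conic}

For a smooth conic in $\PP^2$, Li--Sun showed that a KEE metric exists exactly
when $\beta\in(1/4,1]$ \cite[Theorem~1.5]{LS}. So for $n=2$ the constant in
Theorem~\ref{MainThm}~(i) cannot be increased.

\subsection{Blow-ups along a conic}

Now blow up $r\ge1$ distinct points of the conic. In
Theorem~\ref{MainThm}~(ii) we may take $\gamma=\beta+\frac12$, which gives
\[
\mathrm F=\tfrac12(1+2\beta)^2(4\beta-1)-2r\beta^3 .
\]
A KEE metric can therefore exist only if $(1+2\beta)^2(4\beta-1)\ge4r\beta^3$.
At $\beta=0$ we recover the value $\mathrm F=-\frac12$ found by flops in
\cite[Example~5.1]{CR18}.

\end{document}
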